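\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\n}{\boldsymbol{n}}
\newcommand{\m}{\boldsymbol{m}}
\newcommand{\e}{\boldsymbol{e}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}

\title{A short proof of the multi-locus asymptotic sampling formula\\ for the coalescent with recombination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When recombination is strong, the probability of a sample under the coalescent with recombination can be expanded in inverse powers of the recombination rate. Bhaskar and Song found the first two terms for any number of loci by a combinatorial analysis of recursions, and Alberti rederived them by coupling ancestral processes. In this paper, a short proof is given that uses only finite-dimensional linear algebra. Multiplying out one product over loci expresses the effect of coalescence and mutation on the leading term as a sum of eigenfunctions of the recombination operator, and dividing by the eigenvalues gives the first-order term. The proof includes the second-order error bound, and it applies to finite- and infinite-alleles mutation and to arbitrary patterns of recombination.
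\end{abstract}

\section{Introduction}

The coalescent \cite{Kingman} models the ancestry of a sample of chromosomes, and likelihood-based inference under it requires the probability of the observed sample. For one locus, this probability is explicit when mutation is parent-independent \cite{Wright} or follows the infinite-alleles model \cite{Ewens}. For linked loci, it satisfies a linear system going back to Golding \cite{Golding}, for which no general closed-form solution is known.

Jenkins and Song \cite{JS09,JS10} approached the two-locus problem by taking the population-scaled recombination rate $\rho$ to be large and writing the probability of a sample $\n$ as
\begin{equation}\label{eq:expansion}
q(\n)=q_0(\n)+\frac{q_1(\n)}{\rho}+O\Bigl(\frac1{\rho^2}\Bigr).
\end{equation}
The leading term is a product of one-locus sampling probabilities \cite{Ethier}. They found $q_1$ and showed that it is \emph{universal}, meaning that the mutation model enters it only through those one-locus probabilities. They later gave an algorithm for the higher-order terms \cite{JS12}. Bhaskar and Song \cite{BS} obtained $q_0$ and $q_1$ for any number of loci.

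We know of two proofs of the multi-locus formula. The original one \cite{BS} shows that an expansion exists, derives a recursion for $q_1$, rearranges it by inclusion-exclusion, and checks a proposed solution by substitution. The second, due to Alberti \cite{Alberti}, extends a two-locus coupling of Jenkins, Fearnhead and Song \cite{JFS}. It builds a typed, measure-valued ancestral recombination graph, couples it to independent one-locus coalescents, identifies the most likely ways for the coupling to fail, and evaluates their probabilities by inclusion-exclusion. It also allows recombination patterns other than single crossovers.

The goal of this paper is to give a proof that needs no stochastic construction and no proposed solution. The idea is to sum over pairs of sampled haplotypes and to leave products over loci unexpanded. Coalescence and mutation then send $q_0$ to a sum of functions $F_X$, one for each set $X$ of at least two loci. Each $F_X$ is an eigenfunction of recombination, because a crossover either preserves the contribution of a pair or deletes it. The equation for $q_1$ is therefore solved by division, and an injectivity statement gives the error bound in \eqref{eq:expansion}. The argument also supplies a boundary condition that is missing from the uniqueness statement in \cite{BS}; see the remark after Corollary~\ref{cor:recursion}.

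Several ingredients have precedents. Cancelling the mutation terms against one-locus recursions, and the induction in Proposition~\ref{prop:kernel}(a), come from \cite{JS10,BS}, and crossovers are classified by their position relative to $X$ in \cite{BS}. For two loci, a first-order term appears as a product of one-locus differences in \cite[Proposition 4.2]{JS10}, which concerns the number of alleles, and a related factorization appears in \cite{JS12}. The role of a single coalescing pair is the picture behind \cite{JFS,Alberti}. Constructing a corrector and then estimating the residual is a standard method for singularly perturbed generators \cite{PS}. Our contribution is the decomposition into the eigenfunctions $F_X$ and the short proof that results. All of these steps are proved below.

Section~\ref{sec:prelim} fixes the model and notation. The results are stated in Section~\ref{sec:results}, illustrated for three loci in Section~\ref{sec:example}, and proved in Section~\ref{sec:proofs}.

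\section{Preliminaries}\label{sec:prelim}

We keep the notation of \cite{BS} where possible, and write $[k]=\{1,\dots,k\}$.

\subsection{Model}

We study the stationary neutral coalescent with recombination on $L\ge2$ linearly ordered loci. Locus $l$ has allele set $[K_l]$ and mutates at rate $\theta_l/2$ along each lineage. A mutation turns allele $a$ into allele $b$ with probability $P^{(l)}_{ab}$, where $P^{(l)}$ is an ergodic transition matrix with stationary distribution $\pi^{(l)}$. Each pair of lineages coalesces at rate $1$, and each lineage recombines between loci $l$ and $l+1$ at rate $\rho r_l/2$. The constants $r_l>0$ and the mutation parameters stay fixed as $\rho\to\infty$. For $X\subseteq[L]$ with $|X|\ge2$, put
\[
r(X)=\sum_{l=\min X}^{\max X-1}r_l>0 .
\]

\subsection{Notation}

\begin{definition}[$\cH$, haplotypes]
A haplotype is a vector $h$ with $h_l\in[K_l]\cup\{*\}$ for each $l\in[L]$, where $*$ marks an unspecified allele. The set of haplotypes other than $*^L$ is $\cH$. We write $S(h)=\{l:h_l\neq *\}$ for the specified loci and $B(h)=\{l:\min S(h)\le l<\max S(h)\}$ for the places where $h$ can be broken. Two haplotypes $h,h'$ are \emph{compatible}, written $h\sim h'$, if they agree on $S(h)\cap S(h')$.
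\end{definition}

\begin{definition}[$\n$ and $\n^{(l)}$, samples and marginals]
A sample is a nonzero vector $\n=(n_h)_{h\in\cH}$ of nonnegative integers, and $\e_h$ is the sample consisting of one copy of $h$. We list the haplotypes of $\n$, with multiplicity and in any order, as $h^1,\dots,h^n$. The marginal $\n^{(l)}$ is the vector that counts each allele of $[K_l]$ at locus $l$, and $n^{(l)}$ is the sum of its entries. The unit vector for allele $a$ is $\bu_a$. The marginals of $\e_{*^L}$ are taken to be zero.
\end{definition}

\begin{definition}[$\sigma(\n)$, split samples and degree]
A sample is \emph{split} if each of its haplotypes is specified at exactly one locus. We identify $\sigma(\n)=(\n^{(1)},\dots,\n^{(L)})$ with the unique split sample having the same marginals as $\n$. The \emph{degree} of $\n$ is $\sum_l n^{(l)}$.
\end{definition}

\begin{definition}[$N(h,X)$, matching haplotypes]
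For $h\in\cH\cup\{*^L\}$ and $S(h)\subseteq X\subseteq[L]$, let $N(h,X)$ be the number of haplotypes in $\n$ that are specified throughout $X$ and agree with $h$ on $S(h)$. In \cite{BS} this number is written $\sum_{h'\in H(h,X)}n_{h'}$.
\end{definition}

The three kinds of ancestral event change a sample as follows.
\begin{enumerate}
\item (Coalesce): If $i\ne j$ and $h^i\sim h^j$, then $C_{ij}\n$ is obtained by replacing $h^i$ and $h^j$ with one haplotype, specified on $S(h^i)\cup S(h^j)$, that agrees with both.
\item (Mutate): If $l\in S(h^i)$, then $M_{il}^a\n$ is obtained by changing the allele $h^i_l$ to $a$.
\item (Break): If $l\in B(h^i)$, then $R_{il}\n$ is obtained by replacing $h^i$ with the two pieces $(h^i_1,\dots,h^i_l,*,\dots,*)$ and $(*,\dots,*,h^i_{l+1},\dots,h^i_L)$.
\end{enumerate}
None of these operations increases the degree, and breaking preserves the marginals.

\section{Main results on the multi-locus sampling formula}\label{sec:results}

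For a real function $f$ on samples, define
\begin{align}
\cC f(\n)&=\sum_{i\neq j}\bigl[\ind{h^i\sim h^j}\,f(C_{ij}\n)-f(\n)\bigr],\notag\\
\cM f(\n)&=\sum_i\sum_{l\in S(h^i)}\theta_l\Bigl[\sum_{a\in[K_l]}P^{(l)}_{a,h^i_l}\,f(M^a_{il}\n)-f(\n)\Bigr],\label{eq:M}\\
\cR f(\n)&=\sum_i\sum_{l\in B(h^i)}r_l\bigl[f(R_{il}\n)-f(\n)\bigr],\notag
\end{align}
where the first sum runs over ordered pairs, and let $\cA=\cC+\cM$. These operators do not depend on $\rho$. Note that $\cR f(\n)=0$ whenever $\n$ is split, since the sum is then empty.

Let $q(\n)$ be the probability of one particular ordering of the sample $\n$. The standard sampling recursion \cite{Golding,EG,GM}, which is also the starting point of \cite{BS}, reads
\begin{equation}\label{eq:system}
(\cA+\rho\cR)\,q=0,\qquad q(\e_h)=\prod_{l\in S(h)}\pi^{(l)}_{h_l}\quad(h\in\cH).
\end{equation}
The one-locus sampling distribution $p_l$ at locus $l$ satisfies $p_l(\boldsymbol 0)=1$, $p_l(\bu_a)=\pi^{(l)}_a$, and the one-locus version of the recursion: for allele counts $\m$ with total $m$,
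\begin{multline}\label{eq:onelocus}
\sum_a m_a(m_a-1)\,p_l(\m-\bu_a)-m(m-1)\,p_l(\m)\\
+\theta_l\sum_b m_b\Bigl[\sum_a P^{(l)}_{ab}\,p_l(\m-\bu_b+\bu_a)-p_l(\m)\Bigr]=0 .
\end{multline}
Here $p_l$ is zero at vectors with a negative entry. These equations are the only facts about the model that we use. In particular, we do not assume that an expansion of the form \eqref{eq:expansion} exists.

Define
\begin{equation}\label{eq:q0}
q_0(\n)=q_0(\sigma(\n))=\prod_{l=1}^L p_l(\n^{(l)}).
\end{equation}
For two haplotypes $h^i,h^j$ of $\n$ that are both specified at locus $l$, let
\[
\Delta^{ij}_l=\ind{h^i_l=h^j_l}\,p_l(\n^{(l)}-\bu_{h^i_l})-p_l(\n^{(l)}),
\]
which is the change in the $l$th factor of $q_0$ when the two coalesce. For nonempty $X\subseteq[L]$, put
\begin{equation}\label{eq:F}
F_X(\n)=\sum_{\substack{i<j:\\ X\subseteq S(h^i)\cap S(h^j)}}\ \prod_{l\in X}\Delta^{ij}_l\prod_{l\notin X}p_l(\n^{(l)}).
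\end{equation}
The first proposition contains all the computation in the proof.

\begin{proposition}\label{prop:F}
The following hold, with $|X|\ge2$ in {\rm(b)} and {\rm(c)}.
\begin{enumerate}
\item[\rm(a)] $\cA q_0=2\sum_{X:|X|\ge2}F_X$.
\item[\rm(b)] $\cR F_X=-2r(X)F_X$.
\item[\rm(c)] $F_X$ vanishes at every $\e_h$, and both $F_X$ and $\cA F_X$ vanish at every split sample.
\end{enumerate}
\end{proposition}

The second proposition controls the error. For $d\ge L$, let $U_d$ be the finite-dimensional space of real functions on the samples of degree at most $d$. The operators $\cA$ and $\cR$ act on $U_d$. Consider the subspace
\[
V_d=\{u\in U_d:\ u(\e_h)=0\text{ for all }h,\ \text{ and }\cA u=0\text{ at all split samples}\}.
\]

\begin{proposition}\label{prop:kernel}
Suppose that $u\in U_d$ and $\cR u=0$.
\begin{enumerate}
\item[\rm(a)] $u(\n)=u(\sigma(\n))$ for all $\n$ of degree at most $d$.
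\item[\rm(b)] If $u\in V_d$, then $u=0$.
\end{enumerate}
\end{proposition}

Together, the two propositions give the formula of Bhaskar and Song.

\begin{theorem}\label{thm:main}
For every sample $\n$, the expansion \eqref{eq:expansion} holds as $\rho\to\infty$, with $q_0$ given by \eqref{eq:q0} and
\begin{align}
q_1(\n)&=\sum_{X:|X|\ge2}\frac{F_X(\n)}{r(X)}\label{eq:q1}\\
&=\sum_{h\in\cH\cup\{*^L\}}q_0(\sigma(\n)-\sigma(\e_h))\sum_{\substack{X:|X|\ge2,\\ S(h)\subseteq X\subseteq[L]}}\frac{(-1)^{|X\setminus S(h)|}}{r(X)}\binom{N(h,X)}{2}.\label{eq:closed}
\end{align}
\end{theorem}

In \cite{BS}, the formula is stated as the solution of a recursion. That form of the result follows too.

\begin{corollary}\label{cor:recursion}
The function $f=q_1$ solves the recursion
\begin{equation}\label{eq:recursion}
-\cR f(\n)=\sum_{h\in\cH\cup\{*^L\}}q_0(\sigma(\n)-\sigma(\e_h))\sum_{\substack{X:|X|\ge2,\\ S(h)\subseteq X\subseteq[L]}}(-1)^{|X\setminus S(h)|}N(h,X)\bigl(N(h,X)-1\bigr),
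\end{equation}
and it vanishes at every $\e_h$ and at every split sample. It is the only solution that vanishes at every split sample.
\end{corollary}

\begin{remark}
The arXiv version of \cite{BS} asserts uniqueness under the boundary conditions $f(\e_h)=0$ alone. Taken literally this is false: adding $n^{(1)}(n^{(1)}-1)$ to a solution preserves both \eqref{eq:recursion} and those conditions. One has to prescribe the values at split samples, and to prove that the true first-order coefficient is zero there. For two loci this is \cite[Lemma 3.1]{JS10}, and in general it is part of Theorem~\ref{thm:main}. The formula in \cite{BS} is correct as it stands.
\end{remark}

The same proof covers two variants of the model. The first is treated in \cite{Alberti}, and the second is stated without a separate proof in \cite{BS}.

\emph{General recombination.} Each partition $\cP$ of $[L]$ has a weight $r_\cP\ge0$, and any two loci are separated by some partition of positive weight. In $\cR$, the breaks of $h^i$ give way to the moves that replace $h^i$, with weight $r_\cP$, by its nonempty restrictions to the blocks of $\cP$. Now $r(X)$ denotes the total weight of the partitions in which no block contains $X$.

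\emph{Infinite alleles.} The set $[K_l]$ only labels the observed alleles, and $p_l$ is the Ewens formula for an ordered sample. In \eqref{eq:M} and \eqref{eq:onelocus}, the bracketed sum over $a$ becomes a single term in which the mutating allele is made unspecified, and this term is present only if that allele occurs once at its locus \cite{Golding,EG}. Wholly unspecified haplotypes are discarded, so we admit the empty sample $\e_{*^L}$ and count it as split. The boundary values are $p_l(\bu_a)=1$ and $q(\e_h)=1$ for all $h\in\cH\cup\{*^L\}$.

\begin{theorem}\label{thm:variants}
Theorem~\ref{thm:main} remains true under general recombination, under infinite-alleles mutation, and under both together.
\end{theorem}

\section{An explicit example: three loci}\label{sec:example}

Let $L=3$, suppose that all haplotypes are fully specified, and abbreviate $p_l(\n^{(l)})$ to $p_l$. The sets $\{1,2\}$, $\{2,3\}$, $\{1,3\}$ and $\{1,2,3\}$ contribute to \eqref{eq:q1}, giving
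\[
q_1(\n)=\sum_{i<j}\biggl[\frac{\Delta^{ij}_1\Delta^{ij}_2\,p_3}{r_1}+\frac{p_1\,\Delta^{ij}_2\Delta^{ij}_3}{r_2}+\frac{\Delta^{ij}_1\,(p_2+\Delta^{ij}_2)\,\Delta^{ij}_3}{r_1+r_2}\biggr].
\]
Multiplying out recovers the seven-term expression in \cite[Section 4]{BS}. For instance, a pair that agrees at the middle locus, on allele $b$, contributes $p_1\,p_2(\n^{(2)}-\bu_b)\,p_3$ with coefficient $-1/r_1-1/r_2+1/(r_1+r_2)$.

For two identical haplotypes under infinite-alleles mutation, $p_l=1/(1+\theta_l)$ and $\Delta^{12}_l=\theta_l/(1+\theta_l)$. The probability of homozygosity at all three loci is therefore
\[
\frac{1}{(1+\theta_1)(1+\theta_2)(1+\theta_3)}\biggl[1+\frac1\rho\Bigl(\frac{\theta_1\theta_2}{r_1}+\frac{\theta_2\theta_3}{r_2}+\frac{\theta_1(1+\theta_2)\theta_3}{r_1+r_2}\Bigr)\biggr]+O\Bigl(\frac1{\rho^2}\Bigr).
\]

\section{Proofs of main results}\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prop:F}}

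(a) Write $p_l$ for $p_l(\n^{(l)})$. Fix $i\ne j$ and let $Z=S(h^i)\cap S(h^j)$. The two haplotypes are compatible exactly when they agree at each $l\in Z$. In that case, coalescence removes one copy of the shared allele at each $l\in Z$ and leaves the other marginals unchanged. Whether or not they are compatible, the $(i,j)$ term of $\cC q_0(\n)$ thus equals
\[
\prod_{l\in Z}\bigl(p_l+\Delta^{ij}_l\bigr)\prod_{l\notin Z}p_l-\prod_{l=1}^L p_l=\sum_{\varnothing\ne X\subseteq Z}\ \prod_{l\in X}\Delta^{ij}_l\prod_{l\notin X}p_l .
\]
Summing over ordered pairs gives $\cC q_0=2\sum_{X\neq\varnothing}F_X$.

Now take $\m=\n^{(l)}$ in \eqref{eq:onelocus} and multiply by $\prod_{k\ne l}p_k$. The first line becomes $2F_{\{l\}}(\n)$, and the second becomes the part of $\cM q_0(\n)$ due to locus $l$. Hence $\cM q_0=-2\sum_l F_{\{l\}}$, which cancels the terms of $\cC q_0$ with $|X|=1$.

\smallskip
(b) Call a haplotype \emph{eligible} if it is specified throughout $X$. The sum \eqref{eq:F} runs over pairs of eligible haplotypes. Each summand depends only on the alleles that the pair carries on $X$ and on the marginals, which a break preserves.

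Breaking an ineligible haplotype produces no eligible piece, so it leaves $F_X$ unchanged. Suppose that an eligible haplotype $h^i$ is broken at $l$. If $\min X\le l<\max X$, then neither piece is eligible, and the summands involving $i$ are deleted. Otherwise, exactly one piece is eligible and it carries the same alleles on $X$, so $F_X$ is unchanged. The values of $l$ in the first case all lie in $B(h^i)$ and have total weight $r(X)$. Each summand is therefore deleted with weight $r(X)$ through each of its two haplotypes, and $\cR F_X=-2r(X)F_X$.

\smallskip
(c) If at most one haplotype of a sample is specified at two or more loci, then the sum \eqref{eq:F} is empty. This applies to $\e_h$, to a split sample, and to anything obtained from a split sample by one coalescence or one mutation.\qed

\subsection{Proof of Proposition~\ref{prop:kernel}}

(a) If $\n$ is split, then $\n=\sigma(\n)$. If not, the equation $\cR u(\n)=0$ expresses $u(\n)$ as a weighted average of values of $u$ at samples with the same marginals and more haplotypes. There are at most $d$ haplotypes, so the claim follows by downward induction on their number.

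\smallskip
(b) Suppose that $u\ne0$. By (a), there is a split sample of least degree among all samples at which $u$ is nonzero. Let it have $m_l$ haplotypes specified at locus $l$. If every $m_l\le1$, then it has the marginals of some $\e_h$, and (a) contradicts $u(\e_h)=0$. Hence $\kappa=\sum_l m_l(m_l-1)>0$.

View each $x\in\Omega=\prod_l[K_l]^{m_l}$ as an ordered split sample. A pair of haplotypes specified at different loci coalesces without changing the marginals, so by (a) it contributes $0$ to $\cC u(x)$. Each of the $\kappa$ ordered pairs specified at the same locus contributes $-u(x)$, because $u$ vanishes at lower degree. The equation $\cA u=0$ on $\Omega$ therefore reads
\begin{equation}\label{eq:eigen}
\cM u=\kappa u .
\end{equation}
But on $\Omega$, the operator $\cM$ is the transpose of a Markov generator, so it has no positive eigenvalue. Explicitly, give weight $\theta_lP^{(l)}_{ab}$ to a mutation from $a$ to $b$ in one coordinate at locus $l$, and let $T(y,x)\ge0$ be the total weight of the single mutations that turn $y$ into $x$. Every row of $T$ sums to $\Theta=\sum_l m_l\theta_l$, and \eqref{eq:eigen} says that $(\kappa+\Theta)u(x)=\sum_y u(y)T(y,x)$. Taking absolute values and summing over $x$ gives
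\[
(\kappa+\Theta)\sum_{x\in\Omega}|u(x)|\le\Theta\sum_{y\in\Omega}|u(y)|,
\]
which is impossible because $\kappa>0$ and $u$ is not identically zero on $\Omega$.\qed

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:recursion}}

Define $q_1$ by \eqref{eq:q1}, and let $\eta=q-q_0-q_1/\rho$. We have $\cR q_0=0$, since $q_0$ depends only on the marginals, and $\cA q_0+\cR q_1=0$ by Proposition~\ref{prop:F}(a) and (b). So \eqref{eq:system} gives
\begin{equation}\label{eq:residual}
(\cA+\rho\cR)\,\eta=-\frac{\cA q_1}{\rho}.
\end{equation}
At a split sample, $\cR\eta$ and $\cA q_1$ both vanish, the latter by Proposition~\ref{prop:F}(c), and hence so does $\cA\eta$. Also $\eta(\e_h)=0$, because $q(\e_h)=q_0(\e_h)$ and $q_1(\e_h)=0$. Thus, for any $d\ge L$, the restriction of $\eta$ to samples of degree at most $d$ lies in $V_d$.

Equip $U_d$ with the maximum norm. By Proposition~\ref{prop:kernel}(b), $\cR$ is injective on the finite-dimensional space $V_d$. Hence there is a constant $c$, independent of $\rho$, such that $\|u\|\le c\|\cR u\|$ for all $u\in V_d$. By \eqref{eq:residual},
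\[
\|\eta\|\le c\,\|\cR\eta\|\le\frac{c\,\|\cA\|}{\rho}\,\|\eta\|+\frac{c\,\|\cA q_1\|}{\rho^2}.
\]
For $\rho\ge2c\|\cA\|$ this yields $\|\eta\|\le2c\|\cA q_1\|/\rho^2$, which proves \eqref{eq:expansion}.

To obtain \eqref{eq:closed}, multiply out $\prod_{l\in X}\Delta^{ij}_l$ in \eqref{eq:F}, taking the first term of $\Delta^{ij}_l$ for $l$ in a subset $Y\subseteq X$ and the second for $l\in X\setminus Y$. The result is zero unless $h^i$ and $h^j$ agree on $Y$. If they do, and $h$ is their common restriction to $Y$, then the contribution to $F_X(\n)$ is $(-1)^{|X\setminus Y|}q_0(\sigma(\n)-\sigma(\e_h))$. A given $h$ arises from $\binom{N(h,X)}2$ pairs, so
\begin{equation}\label{eq:Fclosed}
F_X(\n)=\sum_{\substack{h\in\cH\cup\{*^L\}:\\ S(h)\subseteq X}}(-1)^{|X\setminus S(h)|}\binom{N(h,X)}{2}\,q_0(\sigma(\n)-\sigma(\e_h)).
\end{equation}
Dividing by $r(X)$ and summing over $X$ gives \eqref{eq:closed}. This proves Theorem~\ref{thm:main}.

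By \eqref{eq:Fclosed}, the right-hand side of \eqref{eq:recursion} is $2\sum_{|X|\ge2}F_X(\n)$, which equals $-\cR q_1(\n)$ by Proposition~\ref{prop:F}(b). The boundary values follow from Proposition~\ref{prop:F}(c). The difference of two solutions is annihilated by $\cR$, so by Proposition~\ref{prop:kernel}(a) it is zero if it vanishes at split samples. This proves Corollary~\ref{cor:recursion}.\qed

\subsection{Proof of Theorem~\ref{thm:variants}}

Under general recombination, moves still preserve the marginals and leave split samples unchanged. A move that changes a sample increases its number of haplotypes, and a sample that is not split has such a move of positive weight. So Proposition~\ref{prop:kernel}(a) holds as before. An eligible haplotype leaves exactly one eligible piece if a block of $\cP$ contains $X$, and none otherwise. So Proposition~\ref{prop:F}(b) holds with the new $r(X)$. No other property of $\cR$ was used.

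Under infinite-alleles mutation, \eqref{eq:M} and \eqref{eq:onelocus} change in the same way, so the cancellation in Proposition~\ref{prop:F}(a) is unaffected. Mutation still sends split samples to split samples, which gives Proposition~\ref{prop:F}(c), and $q(\e_h)=q_0(\e_h)$ still holds. In Proposition~\ref{prop:kernel}(b), every mutation now lowers the degree, so $\cM u=-\Theta u$ on $\Omega$, and \eqref{eq:eigen} is again impossible. No other property of $\cM$ was used.\qed

\end{document}
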